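\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\sc Proof. }}

\begin{document}
\begin{frontmatter}

\title{On the maximal projection constants in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohnenblust proved in 1938 that every hyperplane of an $n$-dimensional real normed space is the range of a projection of norm at most $2-2/n$, and that this is best possible. We obtain the sharp counterpart of his theorem, up to $O(n^{-2})$, in codimensions $k=2,3,7,23$. The best constant is
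$$
1+\lambda(k)-\frac2n\Big(1+\frac{k-1}{\sqrt{k+2}}\Big)+O(n^{-2}),
$$
where $\lambda(k)$ is the maximal absolute projection constant. For $k=2$ it reads $7/3-3/n+O(n^{-2})$. In contrast with the case of hyperplanes, the worst superspace is not $l_\infty^{(n)}$, and we show that this holds in every codimension $k\ge2$ once $n$ is large. We also find the exact maximal projection constant of subspaces of codimension two in $l_\infty^{(n)}$ for all $n\ge30$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

All spaces in this paper are real. For a finite-dimensional subspace $Y$ of a normed space $X$, the \textit{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the projections from $X$ onto $Y$. Three extremal quantities are attached to it:
\begin{align*}
\lambda(m)&:=\sup\{\lambda(Y,X):\ \dim Y=m\},\\
\Lambda(m,n)&:=\sup\{\lambda(Y,X):\ \dim Y=m,\ \dim X=n\},\\
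\lambda(m,n)&:=\sup\{\lambda(Y,l_\infty^{(n)}):\ \dim Y=m\}.
\end{align*}
Clearly $\lambda(m,n)\le\Lambda(m,n)\le\lambda(m)$, and it is classical that $\lambda(m,n)\to\lambda(m)$ as $n\to\infty$. The problem of determining $\Lambda(m,n)$ goes back to Bohnenblust \cite{Bo}, who solved it for hyperplanes:
$$
\Lambda(n-1,n)=\lambda(n-1,n)=2-\frac2n.
$$
In codimension $k$, passing to annihilators as in \cite{GG} gives $\Lambda(n-k,n)\le1+\lambda(k)$, a bound that ignores $n$. In this article, we show that
\begin{equation}\label{main}
\Lambda(n-k,n)=1+\lambda(k)-\frac2n\Big(1+\frac{k-1}{\sqrt{k+2}}\Big)+O(n^{-2})
\end{equation}
for $k=2,3,7,23$, that is, for every $k>1$ for which $\lambda(k)$ is known. Here and below, $k$ is fixed and implied constants may depend on it.

Much of the recent work \cite{CLe,DFFL,DL2,FS,KMMP,S} concerns $\lambda(m,n)$ rather than $\Lambda(m,n)$. This is natural, since $l_\infty$ spaces are the worst superspaces when their dimension is unrestricted. To our knowledge, the two quantities agree wherever both have been computed. We shall see that they differ in every codimension $k\ge2$ as soon as $n$ is large, and already for $(m,n)=(7,9)$.

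We rely on the following formula from \cite{CLe}, see also \cite{FS}.

\begin{thm}\label{CLthm}
For $n\ge m$, the constant $\lambda(m,n)$ is the maximum of $\sum_{i,j}t_it_j|U^\top U|_{ij}$ over unit vectors $t\in\R^n_+$ and matrices $U\in\R^{m\times n}$ with $UU^\top={\rm I}_m$.
\end{thm}

An \textit{equiangular tight frame} is a system of unit vectors $x_1,\dots,x_n\in\R^m$ such that $\sum_ix_ix_i^\top=(n/m){\rm I}_m$ and $|\langle x_i,x_j\rangle|$ is constant for $i\ne j$. The standard estimate for arbitrary superspaces is due to K\"onig, Lewis and Lin \cite{KLL}.

\begin{thm}
One has
$$
\Lambda(m,n)\le\delta_{m,n}:=\frac mn\Big(1+\sqrt{\frac{(n-1)(n-m)}m}\Big).
$$
If there is an equiangular tight frame of $n$ vectors in $\R^m$, then $\lambda(m,n)=\Lambda(m,n)=\delta_{m,n}$.
\end{thm}

Since $\delta_{n-k,n}\to1+\sqrt k$, this estimate misses even the leading term of \eqref{main}. The reason is Gerzon's bound \cite{LS}: there are at most $k(k+1)/2$ equiangular lines in $\R^k$. For $k\ge2$, we put
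$$
M:=\frac{k(k+1)}2,\qquad s:=\sqrt{k+2},\qquad\varphi:=\frac1s,\qquad\kappa:=\delta_{k,M}=s-\frac2{s+1}.
$$
An equiangular tight frame of $M$ vectors in $\R^k$ is called \textit{maximal}. Its common inner product is $\pm\varphi$. The next result was stated in \cite{KT} and proved by Der\c{e}gowska and Lewandowska \cite{DL1}. The case $k=2$ is Gr\"unbaum's conjecture, first settled in \cite{CL}.

\begin{thm}
One has $\lambda(k)\le\kappa$, with equality if $\R^k$ contains a maximal equiangular tight frame. In particular,
$$
\lambda(2)=\tfrac43,\qquad\lambda(3)=\tfrac{1+\sqrt5}2,\qquad\lambda(7)=\tfrac52,\qquad\lambda(23)=\tfrac{14}3.
$$
\end{thm}

The closest earlier work is \cite{DL2}, where maximal frames are used to compute $\lambda(n-k,n)$ when $n$ is a multiple of $M$. Subspaces of codimension two were also studied in \cite{S}. The other residues require unequal weights, and we treat them for $k=2$.

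We first prove the upper bound in \eqref{main} (Theorem \ref{upper}) and then construct superspaces that match it (Theorem \ref{lower}). Next we turn to $l_\infty^{(n)}$ and compute $\lambda(n-2,n)$ (Theorem \ref{exact}). The last section compares the two problems. We obtain no new value of $\lambda(k)$ itself. In particular, the conjecture of \cite{DFFL} on $\lambda(5)$ remains open.

\section{The Upper Bound}

We begin with notation for the objects that appear in Theorem \ref{CLthm}.

\begin{defin}
A configuration in $\R^k$ consists of a unit vector $t\in\R^N_+$ and vectors $v_1,\dots,v_N\in\R^k$ with $\sum_iv_iv_i^\top\preceq{\rm I}_k$. We write $v_i=\|v_i\|x_i$ with $\|x_i\|=1$ and set
$$
c_{ij}:=\langle x_i,x_j\rangle,\qquad w_i:=t_i\|v_i\|,\qquad W:=\sum_iw_i,\qquad\Phi:=\sum_{i,j}w_iw_j|c_{ij}|.
$$
If $W>0$, we let $\nu_i:=w_i/W$, $\E f:=\sum_{i,j}\nu_i\nu_jf(c_{ij})$ and $\alpha:=\E c^2-1/k$.
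\end{defin}

Adding vectors with $t_i=0$, we can complete any configuration so that $\sum_iv_iv_i^\top={\rm I}_k$. Hence $\Phi\le\lambda(k)$ by Theorem \ref{CLthm}. Note also that $\|v_i\|\le1$.

The first lemma is the argument of \cite{DL1}, which builds on \cite{BC}, with its remainder terms retained. It involves the function
$$
g(c):=\frac{(|c|-\varphi)^2(1-|c|)(1+|c|+2\varphi)}{(1+\varphi)^2},
$$
which is nonnegative on $[-1,1]$ and vanishes only for $|c|\in\{\varphi,1\}$, and the number
$$
\kappa':=\frac s2\Big(1-\frac{6/(k+4)-2/(k+2)}{(1+\varphi)^2}\Big)<\frac s2<\kappa.
$$
For $k=2$, one has $\kappa'=7/9$.

\begin{lemma}\label{basic}
Every configuration satisfies $\Phi\le W\le\sqrt k$. If $k\ge2$ and $W>0$, then $\alpha\ge0$ and
\begin{equation}\label{major}
\E|c|\le\frac\kappa k+\kappa'\alpha-\frac s2\E g.
\end{equation}
Moreover, if $\sigma\ge0$ and $\Psi:=\Phi-2W^2\sigma\ge0$, then
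\begin{equation}\label{slack}
\Psi+k(\Psi-\kappa')\alpha+\frac{ks}2\E g+2k\sigma\le\kappa.
\end{equation}
\end{lemma}

\pf The Cauchy--Schwarz inequality gives $\sum_jt_j|\langle v_i,v_j\rangle|\le\|v_i\|$ and $W^2\le\sum_i\|v_i\|^2\le k$. This proves the first assertion.

By the positive definiteness of the Gegenbauer polynomials of degrees two and four \cite{DGS}, we have $\alpha\ge0$ and
$$
\beta:=\E\Big[c^4-\frac{6c^2}{k+4}+\frac3{(k+2)(k+4)}\Big]\ge0.
$$
Now \eqref{major} follows by combining the identities
\begin{align*}
2\varphi|c|&=c^2+\varphi^2-\frac{(c^2-\varphi^2)^2}{(1+\varphi)^2}-g(c),\\
\E(c^2-\varphi^2)^2&=\frac{2k+2}{k(k+2)^2}+\Big(\frac6{k+4}-\frac2{k+2}\Big)\alpha+\beta.
\end{align*}

Finally, $2w_iw_j\le t_i^2\|v_j\|^2+t_j^2\|v_i\|^2$, so that
$$
W^2\E c^2\le\sum_it_i^2\sum_j\langle x_i,v_j\rangle^2\le1.
$$
As $\Psi=W^2(\E|c|-2\sigma)\ge0$, we get $\Psi(1/k+\alpha)\le\E|c|-2\sigma$. Together with \eqref{major}, this is \eqref{slack}.\qed
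\vskip.1in

An arbitrary superspace also gives rise to a configuration, which lives in the quotient $X/Y$. The operator $u$ in the proof below is the one introduced by Chalmers and Metcalf \cite{CM}.

\begin{lemma}\label{rep}
Let $Y$ have codimension $k$ in an $n$-dimensional normed space $X$, where $n>k$. There are a configuration in $\R^k$ with $N\le k(n-k)+1$ vectors and a matrix $B\in[-1,1]^{N\times N}$ of rank at most $n$ such that
\begin{equation}\label{repr}
\lambda(Y,X)=\sum_it_i^2B_{ii}-\sum_{i,j}w_iw_jB_{ij}c_{ij}.
\end{equation}
\end{lemma}

\pf Let $P$ be a minimal projection onto $Y$. Let $\mathcal L$ be the space of linear maps $X\to Y$ that vanish on $Y$, so $\dim\mathcal L=k(n-k)$. Consider the compact set of pairs $(z,f)$, taken from the unit balls of $X$ and $X^*$, for which $f(Pz)=\|P\|$. Each pair defines a functional $Q\mapsto f(Qz)$ on $\mathcal L$.

Zero lies in the convex hull of these functionals. Otherwise, some $Q\in\mathcal L$ would make all of them negative, and we would have $\|P+\varepsilon Q\|<\|P\|$ for small $\varepsilon>0$. Carath\'eodory's theorem thus provides $N\le k(n-k)+1$ pairs $(z_i,f_i)$ and numbers $t_i>0$ with $\sum_it_i^2=1$ such that the operator $u:=\sum_it_i^2f_i(\cdot)z_i$ satisfies
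$$
\tr(Pu)=\lambda(Y,X)\qquad\mbox{and}\qquad\tr(Qu)=0\quad\mbox{for all }Q\in\mathcal L.
$$
Taking $Q$ of rank one shows that $u(Y)\subset Y$. If $\bar u$ is the operator induced on $X/Y$, it follows that
$$
\lambda(Y,X)=\tr(u|_Y)=\tr u-\tr\bar u.
$$

Put $B_{ij}:=f_i(z_j)$, and let $\xi_i$ be the class of $z_i$ in $X/Y$. The range of $\bar u$ lies in the span $F$ of the $\xi_i$. We identify $F$ with a subspace of $\R^k$ in such a way that $\sum_it_i^2\xi_i\xi_i^\top$ is the orthogonal projection onto $F$. Since $\bar u\xi_j=\sum_it_i^2B_{ij}\xi_i$, we obtain
$$
\tr\bar u=\sum_jt_j^2\langle\bar u\xi_j,\xi_j\rangle=\sum_{i,j}t_i^2t_j^2B_{ij}\langle\xi_i,\xi_j\rangle.
$$
Setting $v_i:=t_i\xi_i$ and using $\tr u=\sum_it_i^2B_{ii}$ gives \eqref{repr}.\qed
\vskip.1in

The bound on $N$ already yields an inequality valid in every codimension. For $k=1$, it is Bohnenblust's.

\begin{prop}\label{general}
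For $k\ge1$ and $n\ge k+3$,
$$
\Lambda(n-k,n)\le1+\lambda(k)-\frac{2\lambda(k)^2}{k(n-k)+1}.
$$
\end{prop}

\pf Let $N_0:=k(n-k)+1$. Since $w_i\le t_i$, the diagonal terms in \eqref{repr} add up to at most $1-\sum_iw_i^2$. The others add up to at most $\Phi-\sum_iw_i^2$. Moreover, $\sum_iw_i^2\ge W^2/N_0\ge\Phi^2/N_0$. Thus $\lambda(Y,X)\le1+\Phi-2\Phi^2/N_0$. This expression increases with $\Phi$ on $[0,\lambda(k)]$, because $N_0\ge3k+1\ge4\sqrt k\ge4\lambda(k)$.\qed
\vskip.1in

To reach the sharp constant, we must use the rank of $B$ as well. This is possible because the signs of a nearly extremal configuration essentially form a matrix of bounded rank. The proof of this fact is given in the appendix.

\begin{lemma}\label{stab}
For every $k\ge2$, there is a constant $C$ with the following property. Given a configuration in $\R^k$, let $\Delta:=\kappa-\Phi$. Then there are numbers $0\le\omega_i\le w_i$ and a matrix $S\in\{-1,1\}^{N\times N}$, with unit diagonal and rank at most $M$, such that
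$$
\sum_i\omega_i\ge\sqrt k-C\sqrt\Delta
$$
and $w_iw_jS_{ij}c_{ij}\ge\varphi\,\omega_i\omega_j$ whenever $\omega_i\omega_j>0$.
\end{lemma}

We can now prove the main result of this section.

\begin{thm}\label{upper}
For every $k\ge2$,
$$
\Lambda(n-k,n)\le1+\kappa-\frac{\gamma_k}n+O(n^{-2}),\qquad\mbox{where }\gamma_k:=2\big(1+(k-1)\varphi\big).
$$
\end{thm}

\pf Apply Lemma \ref{rep} to a pair $Y\subset X$, and Lemma \ref{stab} to the resulting configuration. Put $\delta:=\sum_it_i^2(1-B_{ii})\ge0$ and $I:=\{i:\omega_i>0\}$. Let $Z$ be the restriction of $(B+S)/2$ to $I\times I$. Its rank is at most $n+M$. By \eqref{repr},
$$
1+\kappa-\lambda(Y,X)=\Delta+\delta+\sum_{i,j}w_iw_j\big(|c_{ij}|+B_{ij}c_{ij}\big).
$$

Every term of the last sum is nonnegative. For $i,j\in I$, the sign of $c_{ij}$ is $S_{ij}$, so the corresponding term is $2w_iw_j|c_{ij}||Z_{ij}|$. As $|Z_{ij}|\le1$ and $c_{ii}=1$, the sum is at least
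$$
2\varphi\sum_{i,j\in I}\omega_i\omega_jZ_{ij}^2+2(1-\varphi)\sum_{i\in I}\omega_i^2Z_{ii}^2.
$$
Let $\tau:=\sum_{i\in I}\omega_iZ_{ii}\ge0$. The first of these sums is the squared Frobenius norm of the matrix $(\sqrt{\omega_i\omega_j}Z_{ij})$, which has trace $\tau$ and rank at most $n+M$. It is therefore at least $\tau^2/(n+M)$. The second sum has at most $N\le kn$ terms, so it is at least $\tau^2/(kn)$. Consequently,
\begin{equation}\label{key}
1+\kappa-\lambda(Y,X)\ge\Delta+\delta+\frac{\gamma_k}{n+M}\cdot\frac{\tau^2}k.
\end{equation}

It remains to estimate $\tau$. We have $Z_{ii}=1-(1-B_{ii})/2$ and
$$
\sum_i\omega_i\frac{1-B_{ii}}2\le\Big(\sum_i\|v_i\|^2\Big)^{1/2}\Big(\sum_it_i^2\frac{(1-B_{ii})^2}4\Big)^{1/2}\le\sqrt{k\delta/2}.
$$
With $\varepsilon:=\sqrt{\Delta+\delta}$, this gives $\tau\ge\sqrt k(1-C'\varepsilon)$ for some $C'$ depending only on $k$. Hence $\tau^2\ge k(1-2C'\varepsilon)$, and the right-hand side of \eqref{key} is at least
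$$
\varepsilon^2+\frac{\gamma_k(1-2C'\varepsilon)}{n+M}\ge\frac{\gamma_k}{n+M}-\Big(\frac{\gamma_kC'}{n+M}\Big)^2.
$$
This proves the theorem.\qed

\section{Construction of Extremal Superspaces}

The two estimates leading to \eqref{key} suggest what an extremal example should look like. The matrix $Z$ should be close to a multiple of a projection of rank about $n$, while having about $kn$ rows. We therefore use sign matrices whose order is much larger than their rank, and take their column spaces as superspaces.

\begin{lemma}\label{space}
Let $B\in[-1,1]^{N\times N}$ be symmetric of rank at most $n$. Let $t$ be a unit vector with positive entries, and put $T:=\diag(t)$. Complete the list of nonzero eigenvalues of $TBT$ with zeros to a list $\mu_1\ge\dots\ge\mu_n$. Then
$$
\Lambda(m,n)\ge\mu_1+\dots+\mu_m\qquad\mbox{for }1\le m\le n.
$$
\end{lemma}

\pf Let $X_0\subset l_\infty^{(N)}$ be the span of the columns $b_1,\dots,b_N$ of $B$. Let $X$ be the $l_\infty$-sum of $X_0$ and a space of dimension $n-\dim X_0$. Denote by $f_i$ the coordinate functionals of $X_0$, extended by zero, and put $u:=\sum_it_i^2f_i(\cdot)b_i$.

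On $X_0$, the operator $u$ acts as $BT^2$, which is similar to $TBT$ and has range $X_0$. So $u$ is diagonalizable on $X$ with eigenvalues $\mu_1,\dots,\mu_n$. Let $Y$ be spanned by independent eigenvectors for $\mu_1,\dots,\mu_m$. For every projection $P$ from $X$ onto $Y$,
$$
\mu_1+\dots+\mu_m=\tr(uP)=\sum_it_i^2f_i(Pb_i)\le\|P\|,
$$
as required.\qed
\vskip.1in

\begin{prop}\label{blocks}
Consider a configuration in $\R^k$ with all $t_i>0$. Let $S$ be a symmetric $\pm1$ matrix of rank at most $R$, with unit diagonal and $S_{ij}c_{ij}=|c_{ij}|$. Suppose that the indices are partitioned into blocks $K_1,\dots,K_b$, on each of which $S$ has rank one. If $n\ge b+R+k$, then
$$
\Lambda(n-k,n)\ge1+\Phi-2\sum_{h=1}^b\sum_{i,j\in K_h}w_iw_j|c_{ij}|.
$$
\end{prop}

\pf Let $Z$ agree with $S$ on the diagonal blocks and vanish elsewhere. Then $B:=2Z-S$ has entries $\pm1$, unit diagonal, and rank at most $b+R\le n-k$.

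The list in Lemma \ref{space} has sum one and contains at least $k$ zeros. Its last $k$ terms are thus the $k$ most negative eigenvalues of $TBT$, completed with zeros if necessary. Let $V$ have columns $v_i$. The matrix $V^\top V$ has rank at most $k$ and satisfies $0\preceq V^\top V\preceq{\rm I}_N$. By Ky Fan's principle, the sum of these last $k$ terms is at most
$$
\tr(V^\top V\,TBT)=\sum_{i,j}w_iw_jc_{ij}(2Z_{ij}-S_{ij}).
$$
Subtracting this from one gives the claim.\qed
\vskip.1in

Blocks of size one correspond to the situation in $l_\infty^{(n)}$. Larger blocks do better, because their off-diagonal terms carry the factors $|c_{ij}|<1$.

\begin{thm}\label{lower}
For every $k\ge2$,
\begin{equation}\label{lowall}
\Lambda(n-k,n)\ge1+\lambda(k)-\frac{k+\lambda(k)}n-O(n^{-2}).
\end{equation}
For $k=2,3,7,23$,
\begin{equation}\label{lowsharp}
\Lambda(n-k,n)\ge1+\lambda(k)-\frac{\gamma_k}n-O(n^{-2}).
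\end{equation}
\end{thm}

\pf We start with \eqref{lowsharp}. In each of the four dimensions, there is a maximal equiangular tight frame whose lines are permuted transitively by a group of isometries and which contains $k$ vectors with positive mutual inner products.
\begin{itemize}
\item For $k=2$, take the diagonals of a regular hexagon and two adjacent vertices.
\item For $k=3$, take the diagonals of the icosahedron and the vertices of a face.
\item For $k=7$, take the $28$ permutations of $(3,3,-1^6)$ and the seven of them that start with $3$.
\item For $k=23$, the $276$ lines lie in the hyperplane $(5;1^{23})^\perp$ of $\R^{24}$. They are spanned by the $23$ vectors of shape $(3;7,-1^{22})$ and the $253$ vectors of shape $(-1;3^7,-1^{16})$ in which the $3$'s occupy a block of the Steiner system $S(4,7,23)$. The group $Co_3$ acts transitively on them, see \cite{CS}. The first $23$ vectors have squared norm $80$ and mutual inner products $16$.
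\end{itemize}

Let $\mathcal K$ be the orbit of the chosen set of $k$ lines. Every line lies in the same number of members of $\mathcal K$. Let $b$ be the largest multiple of $|\mathcal K|$ not exceeding $n-M-k$. Form $b$ blocks by repeating the members of $\mathcal K$ equally often, and let $x_1,\dots,x_N$, $N=kb$, be the resulting list of unit vectors.

Each line occurs $N/M$ times. Hence $t_i:=1/\sqrt N$ and $v_i:=\sqrt{k/N}\,x_i$ form a configuration with $\Phi=\kappa=\lambda(k)$. Its sign matrix has rank at most $M$, and rank one on each block. The quantity subtracted in Proposition \ref{blocks} equals
$$
2b\,\frac k{N^2}\big(k+k(k-1)\varphi\big)=\frac{\gamma_k}b.
$$
As $b=n-O(1)$, this proves \eqref{lowsharp}.

We turn to \eqref{lowall}. Kumar, Mohar, Mojallal and Pragada \cite{KMMP} proved that $\lambda(k,n)=\lambda(k)$ for $n\ge2^kM$. So we may fix a configuration, indexed by $a=1,\dots,R$, with $\Phi=\lambda(k)$ and all $w_a>0$. We also fix a sign matrix for it, as in Proposition \ref{blocks}.

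Let $b_0:=n-R^2-R-k$. For each ordered pair $(a,a')$, create $b_{aa'}:=\lceil b_0\nu_a\nu_{a'}\rceil$ blocks with two elements each. The first element is $(t_a,v_a)$ multiplied by $(\nu_{a'}/(2b_{aa'}))^{1/2}$. The second is $(t_{a'},v_{a'})$ multiplied by $(\nu_a/(2b_{aa'}))^{1/2}$.

The squares of the factors applied to any given index add up to one. We thus get a configuration with the same $\Phi$, and the inherited sign matrix has rank at most $R$. It has rank one on each block, as does any symmetric $2\times2$ sign matrix with unit diagonal. There are at most $b_0+R^2$ blocks, and the quantity subtracted in Proposition \ref{blocks} is
$$
2\sum_{a,a'}b_{aa'}\Big(\frac{W\nu_a\nu_{a'}}{2b_{aa'}}\Big)^2(2+2|c_{aa'}|)\le\frac{W^2+\Phi}{b_0}\le\frac{k+\lambda(k)}{b_0}.
$$
This proves \eqref{lowall}.\qed
\vskip.1in

For $k=2$, the spectrum of the construction can be computed exactly.

\begin{prop}\label{example}
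For $n=3q+3$ with $q\ge1$,
$$
\Lambda(n-2,n)\ge1+\frac{2\big(q-1+\sqrt{q^2-q+1}\big)}{3q}.
$$
\end{prop}

\pf Use as indices the $6q$ triples $(a,a',h)$, where $a\ne a'$ belong to $\{1,2,3\}$ and $1\le h\le q$. Let $\Pi$ be the permutation matrix that exchanges $a$ and $a'$. Let $E$ be the $0$--$1$ matrix recording equality of first coordinates, and $J$ the all-ones matrix. Then $B:=2({\rm I}-\Pi)-2E+J$ has entries $\pm1$ and unit diagonal.

The constant function is an eigenvector with eigenvalue $2q$. If $f(1)+f(2)+f(3)=0$ and $f\neq0$, the functions $f(a)$ and $f(a')$ span an invariant plane, on which $B$ has the matrix
$$
\begin{bmatrix}2-4q&2q-2\\-2&2\end{bmatrix}.
$$
This gives the eigenvalues $2(1-q\pm\sqrt{q^2-q+1})$, each twice. On the orthogonal complement of these five dimensions, $B$ acts as $2({\rm I}-\Pi)$, with eigenvalues $0$ and $4$. The eigenvalue $4$ has multiplicity $3q-2$.

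Thus $B$ has rank $3q+3$ and exactly two negative eigenvalues. It remains to apply Lemma \ref{space} with $t_i^2=1/(6q)$.\qed

\section{Subspaces of $l_\infty^{(n)}$}

In Theorem \ref{CLthm} with $m=n-k$, write $U^\top U={\rm I}_n-V^\top V$, where $V\in\R^{k\times n}$ has orthonormal rows. We obtain
\begin{equation}\label{naimark}
\lambda(n-k,n)=1+\max\Psi,\qquad\Psi:=\Phi-2\sum_iw_i^2,
\end{equation}
the maximum being over configurations of $n$ vectors with $\sum_iv_iv_i^\top={\rm I}_k$. The second and third estimates below follow the same lines as \cite{DL2}. We include the short proofs.

\begin{prop}\label{cube}
Let $n>k\ge2$. Then
\begin{align}
\lambda(n-k,n)&\le1+\lambda(k)-2\lambda(k)^2/n\qquad\mbox{if }n\ge4\lambda(k),\label{c1}\\
\lambda(n-k,n)&\le1+\max\{\kappa',\ \kappa-2k/n\}.\label{c2}
\end{align}
If $\R^k$ contains a maximal equiangular tight frame and $n=n_1+\dots+n_M$ with positive integers $n_a$, then
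\begin{equation}\label{c3}
\lambda(n-k,n)\ge1+\kappa-\frac{2k}{M^2}\sum_a\frac1{n_a}.
\end{equation}
\end{prop}

\pf Inequality \eqref{c1} follows from $\sum_iw_i^2\ge W^2/n\ge\Phi^2/n$. For \eqref{c2}, use \eqref{slack} with $\sigma=\sum_i\nu_i^2\ge1/n$. For \eqref{c3}, repeat the $a$th frame vector $n_a$ times, with $t_i^2=1/(Mn_a)$ and $\|v_i\|^2=k/(Mn_a)$.\qed
\vskip.1in

When $M$ does not divide $n$, the weights used for \eqref{c3} need not be optimal. In codimension two, we can find the optimal ones.

\begin{thm}\label{exact}
Let $n\ge30$. Write $n=2n'+n''$ with integers satisfying $|n'-n''|\le1$, and put $d':=2-2/n'$ and $d'':=2-2/n''$. Then $\lambda(n-2,n)$ is the unique solution $\lambda>2$ of
\begin{equation}\label{equation}
4\sqrt{(\lambda-d')(\lambda-d'')}=(4-d'-2d'')\lambda+d'(2d''-1).
\end{equation}
\end{thm}

\pf The left-hand side increases with $\lambda$ and the right-hand side decreases, so there is at most one solution. Set $\lambda:=\lambda(n-2,n)$ and fix a maximizer in \eqref{naimark}.

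\textit{Step 1: the sign pattern.} Applying \eqref{c3} with $(n',n',n'')$ gives
$$
\Psi\ge\frac43-\frac4n-D,\qquad D:=\frac8{n(n-2)(n+1)}.
$$
In particular, $2.19\le\lambda\le7/3$. Write $x_j=(\cos\theta_j,\sin\theta_j)$ and $\rho:=|\sum_j\nu_je^{2{\rm i}\theta_j}|$, so that $\alpha=\rho^2/2$. Since $\Psi-7/9\ge1/3$, inequality \eqref{slack} with $\sigma=\sum_j\nu_j^2$ yields
\begin{equation}\label{small}
4\sum_j(\nu_j-1/n)^2+2\E g+\rho^2/3\le D.
\end{equation}
As $n\ge30$, it follows that $0.73/n\le\nu_j\le1.27/n$ for all $j$.

For $c=|\cos\theta|$, we have
$$
g(c)=\frac{2+c}{72(1+c)(c+1/2)^2}(1-\cos6\theta)\ge\frac{1-\cos6\theta}{108}.
$$
Rotate the plane so that $\rho':=\sum_j\nu_je^{6{\rm i}\theta_j}$ is real and nonnegative. Then
\begin{equation}\label{six}
\sum_j\nu_j(1-\cos6\theta_j)=1-\rho'\le1-\rho'^2\le108\,\E g\le54D<\frac{0.5}n.
\end{equation}
Hence $\cos6\theta_j>0$ for all $j$. After changing the signs of some $v_j$, every $\theta_j$ is at distance less than $15^\circ$ from one of $0^\circ$, $120^\circ$, $240^\circ$. The indices fall into three classes, with positive inner products inside a class and negative ones between classes.

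Let $n_1,n_2,n_3$ be the sizes of the classes. We claim that each is at least $7$. By symmetry, consider the class at $0^\circ$, and let $\pi_1$ be its $\nu$-mass. Outside this class,
$$
1+2\cos2\theta_j=\frac{\sin3\theta_j}{\sin\theta_j}\le\sqrt{1-\cos6\theta_j}.
$$
So \eqref{small} and \eqref{six} give $1-2\sqrt{3D}\le3\pi_1+\sqrt{54D}$. Thus $\pi_1\ge0.27$ and $n_1\ge0.27n/1.27>6$.

\textit{Step 2: the optimal weights.} Put $d_a:=2-2/n_a$. Let $\tau_a^2$ be the sum of the $t_i^2$ over the $a$th class, and let $\tau_au_a$ be the sum of the $t_iv_i$ over that class. The Cauchy--Schwarz inequality gives $\sum_au_au_a^\top\preceq{\rm I}_2$ and
$$
\Psi\le\sum_{a,a'}H_{aa'}\langle u_a,u_{a'}\rangle,\qquad H:=\diag(d_a\tau_a^2)-\tau\tau^\top.
$$
The $3\times3$ matrix $H$ has at most one negative eigenvalue. Therefore $\Psi\le\tr H-z^\top Hz$, where $z$ is a unit eigenvector for its least eigenvalue. In other words,
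\begin{equation}\label{reduced}
\lambda\le\tau^\top\big(\diag(d_a(1-z_a^2))+zz^\top\big)\tau.
\end{equation}

Conversely, take any positive sizes with sum $n$ and any unit vectors $\tau,z\in\R^3$. Then the right-hand side of \eqref{reduced} is at most $\lambda$. Indeed, we may assume $\tau\ge0$ by changing signs in $z$. Choose $u_a\in\R^2$ with Gram matrix ${\rm I}_3-zz^\top$, and use $t_i=\tau_a/\sqrt{n_a}$ and $v_i=u_a/\sqrt{n_a}$ on the $a$th class in \eqref{naimark}.

Since $\lambda>2>d_a$, the largest eigenvalue of the matrix in \eqref{reduced} is smaller than, equal to, or larger than $\lambda$ according as
$$
F(z):=\sum_a\frac{z_a^2}{\lambda-d_a+d_az_a^2}
$$
is smaller than, equal to, or larger than $1$. Put $r_a:=1/d_a$, $R:=r_1+r_2+r_3$ and $\psi(r):=\sqrt{\lambda r^2-r}$. By the Cauchy--Schwarz inequality,
$$
F(z)=R-\sum_a\frac{r_a(\lambda-d_a)}{\lambda-d_a+d_az_a^2}\le R-\frac{(\sum_a\psi(r_a))^2}{\lambda R-2}.
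$$
Equality holds when
$$
\lambda-d_a+d_az_a^2=\frac{\lambda R-2}{\sum_{a'}\psi(r_{a'})}\sqrt{\lambda-d_a}\qquad(a=1,2,3).
$$
These equations give numbers $z_a^2$ with sum one. They are nonnegative if $R\min_ad_a\ge2$, because then $\lambda R-2\ge R\max_a(\lambda-d_a)$, while $\sum_a\psi(r_a)\le R\max_a\sqrt{\lambda-d_a}$. This condition holds when all sizes are at least $7$.

We conclude that
$$
G(n_1,n_2,n_3):=\sqrt{(R-1)(\lambda R-2)}-\sum_a\psi(r_a)
$$
is nonpositive for all integers $n_a\ge7$ with sum $n$, and that it vanishes for the sizes found in Step 1.

\textit{Step 3: the optimal sizes.} We show that $G$ is largest at $(n',n',n'')$. Write
$$
G=\Big[\sqrt{(R-1)(\lambda R-2)}-1.54R\Big]-\sum_a\big[\psi(r_a)-1.54r_a\big].
$$
The square root is concave in $R\ge3/2$, and its derivative at $3/2$ is $(\lambda-1)/\sqrt{3\lambda/4-1}<1.54$. So the first bracket decreases with $R$. Since $r_a=1/2+1/(2n_a-2)$ is convex in $n_a$, this bracket is largest at $(n',n',n'')$.

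It now suffices to check that $\psi(r_a)-1.54r_a$ is convex in $n_a\ge7$. With $y:=1/(2\psi(r_a))$, we have $\psi'=\sqrt{\lambda+y^2}$ and $\psi''=-2y^3$. The second derivative with respect to $n_a$ is therefore a positive multiple of
$$
\sqrt{\lambda+y^2}-1.54-y^3(r_a-1/2)\ \ge\ \sqrt{2.19+y^2}-1.54-y/4,
$$
where we used $\psi(r_a)^2\ge r_a-1/2$. From $r_a\le7/12$ and $\lambda\le7/3$, we get $y\ge1.08$. On this range, the last expression is increasing and positive.

Thus $G(n',n',n'')=0$. Squaring this identity and multiplying by $d'd''$ gives \eqref{equation}.\qed

\begin{rem}
{\rm If $3$ divides $n$, the solution of \eqref{equation} is $7/3-4/n$. By Proposition \ref{cube}, this is the value of $\lambda(n-2,n)$ for every multiple $n\ge9$ of $3$. For $n=4$ and $n=5$, equation \eqref{equation} is solved by $4/3$ and $(5+4\sqrt2)/7$, the known values of $\lambda(2,4)$ and $\lambda(3,5)$, see \cite{CLe,CL}. We expect the formula to hold for all $n\ge4$.}
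\end{rem}

\section{Epilogue: Bohnenblust's theorem in higher codimension}

Theorems \ref{upper} and \ref{lower} together establish \eqref{main}. For comparison, we combine \eqref{c2} with \eqref{c3}, where the $n_a$ are chosen to differ by at most one, so that $\sum_a1/n_a=M^2/n+O(n^{-3})$. This gives our main result.

\begin{thm}
For $k=2,3,7,23$,
\begin{align*}
\Lambda(n-k,n)&=1+\lambda(k)-\frac2n\Big(1+\frac{k-1}{\sqrt{k+2}}\Big)+O(n^{-2}),\\
\lambda(n-k,n)&=1+\lambda(k)-\frac{2k}n+O(n^{-3}).
\end{align*}
\end{thm}

The coefficients of $-1/n$ are $3$, $2+4/\sqrt5$, $6$, $54/5$ for arbitrary superspaces, against $4$, $6$, $14$, $46$ for $l_\infty^{(n)}$. The discrepancy is not special to these four codimensions, and it can be detected without knowing $\lambda(k)$.

\begin{thm}
For every $k\ge2$, the difference $1+\lambda(k)-\Lambda(n-k,n)$ has exact order $1/n$, and
$$
\Lambda(n-k,n)>\lambda(n-k,n)
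$$
for all sufficiently large $n$. For $k=2$, this inequality holds for every multiple $n\ge9$ of $3$. In particular,
$$
\Lambda(7,9)\ge\frac{4+\sqrt3}3>\frac{17}9=\lambda(7,9).
$$
\end{thm}

\pf The order $1/n$ follows from Proposition \ref{general} and \eqref{lowall}. By \eqref{lowall} and \eqref{c1}, the strict inequality holds for large $n$ provided that
$$
2\lambda(k)^2-\lambda(k)>k.
$$
For $k=2,3$, this follows from the known values. For $k=4$, the tensor square of the extremal planar configuration gives $\lambda(4)\ge16/9$, which suffices. For $k=5,6$, we use $\lambda(k)\ge\lambda(5)>2.069$ from \cite{DFFL}. For $k=7,8,9$, we use $\lambda(k)\ge5/2$. For $k\ge10$, it is enough to know that the absolute projection constant of $l_2^{(k)}$ is at least $\sqrt{2k/\pi}$, see \cite{R}.

Finally, let $n=3q+3$ with $q\ge2$. The bound of Proposition \ref{example} exceeds $7/3-4/n$ precisely when $(q^3+1)(q+1)>(q^2+1)^2$. This reduces to $q(q-1)^2>0$.\qed
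\vskip.1in

We conjecture that Proposition \ref{example} gives the exact value of $\Lambda(n-2,n)$ whenever $n\ge6$ is a multiple of $3$. Theorem \ref{upper} confirms this up to $O(n^{-2})$.

\section*{Appendix}

We give here the proof of Lemma \ref{stab}.
\vskip.1in

\pf Suppose that the lemma fails. For each positive integer $r$, choose a configuration for which the conclusion is false with $C=r$. The choice $\omega=0$ works whenever $C\sqrt\Delta\ge\sqrt k$, so $\Delta\to0$ along this sequence. We shall show that the conclusion holds along a subsequence with a constant independent of $r$, which is a contradiction. Implied constants below do not depend on $r$.

Since $\Phi\to\kappa>\kappa'$, inequality \eqref{slack} with $\sigma=0$ gives
\begin{equation}\label{Odelta}
\alpha+\E g=O(\Delta).
\end{equation}
From $W^2=\Phi/\E|c|$ and \eqref{major}, we also get $W\ge\sqrt k-O(\Delta)$.

Regard $\nu=\sum_i\nu_i\delta_{x_i}$ as a probability measure on the projective space. We use the metric $d(x,y):=\min\|x\pm y\|$, so that $d(x,y)^2=2-2|\langle x,y\rangle|$. After passing to a subsequence, the measures $\nu$ converge weakly to some $\nu_\infty$.

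By \eqref{Odelta}, any two distinct lines in the support of $\nu_\infty$ have inner product $\pm\varphi$. By Gerzon's bound, there are at most $M$ of them. If $\pi_a$ are their masses, then \eqref{Odelta} also gives
$$
\frac1k=\varphi^2+(1-\varphi^2)\sum_a\pi_a^2,
$$
that is, $\sum_a\pi_a^2=1/M$. Hence there are exactly $M$ lines $\zeta_1,\dots,\zeta_M$, each of mass $1/M$.

Put $h(x):=\int g(\langle x,y\rangle)\,d\nu(y)$. These functions converge uniformly to the corresponding function for $\nu_\infty$. The limit vanishes only at the $\zeta_a$, since any other zero would give $M+1$ equiangular lines.

Choose disjoint open neighbourhoods $U_a$ of the $\zeta_a$ so small that $|\langle x,y\rangle|\ge(1+\varphi)/2$ within each of them and $|\langle x,y\rangle|\le(1+\varphi)/2$ between different ones. For large $r$, we have $\nu(U_a)\ge1/(2M)$, and $h$ is bounded below by a positive constant outside $\bigcup_aU_a$. By the definition of $g$, for $x\in U_a$ and $a'\ne a$,
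\begin{equation}\label{local}
\int_{U_a}d(x,y)^2\,d\nu(y)+\int_{U_{a'}}\big(|\langle x,y\rangle|-\varphi\big)^2d\nu(y)=O(h(x)).
\end{equation}

As $\int h\,d\nu=\E g=O(\Delta)$, we can pick $z_a\in U_a$ with $h(z_a)=O(\Delta)$. Averaging the triangle inequality over $y\in U_a$ and using \eqref{local} gives $d(x,z_a)^2=O(h(x)+\Delta)$ for $x\in U_a$. The same estimate is trivial for $x\notin\bigcup_aU_a$. Hence the distances $d_i:=\min_ad(x_i,z_a)$ satisfy
$$
\sum_i\nu_id_i^2=O(\Delta).
$$
Similarly, averaging $|\langle z_a,z_{a'}\rangle|\ge|\langle z_a,y\rangle|-d(y,z_{a'})$ over $y\in U_{a'}$ gives a constant $C_1$ such that
$$
|\langle z_a,z_{a'}\rangle|\ge\varphi-C_1\sqrt\Delta\qquad\mbox{for all }a,a'.
$$

Choose indices $a(i)$ and signs $\varepsilon_i$ with $\|x_i-\varepsilon_iz_{a(i)}\|=d_i$. Define
$$
S_{ij}:=\varepsilon_i\varepsilon_j\operatorname{sgn}\langle z_{a(i)},z_{a(j)}\rangle,\qquad\eta_i:=\frac{2d_i+C_1\sqrt\Delta}\varphi,\qquad\omega_i:=w_i(1-\eta_i)_+.
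$$
For large $r$, the matrix $S$ has entries $\pm1$, unit diagonal and rank at most $M$. If $\omega_i\omega_j>0$, then $0\le\eta_i,\eta_j<1$ and
$$
S_{ij}c_{ij}\ge\varphi-C_1\sqrt\Delta-d_i-d_j=\varphi\Big(1-\frac{\eta_i+\eta_j}2\Big)\ge\varphi(1-\eta_i)(1-\eta_j).
$$
Finally,
$$
\sum_i\omega_i\ge W\Big(1-\sum_i\nu_i\eta_i\Big)\ge\sqrt k-O(\sqrt\Delta).
$$
Both conclusions of the lemma hold with a constant independent of $r$, which is the desired contradiction.\qed

\end{document}
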